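\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb,mathtools,mathrsfs,enumitem}
\usepackage[colorlinks=true]{hyperref}
\setlist[enumerate]{label=\emph{(\roman*)}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\pt}{\partial_t}
\newcommand{\px}{\partial_x}
\newcommand{\one}{\mathbf{1}_\Omega}
\newcommand{\e}{\mathsf{e}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
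\newcommand{\cX}{\mathcal{X}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}
\parindent=0pt
\parskip=3pt

\title[Global controllability for 1D cubic Schr\"odinger equations]{Small-time global controllability for one-dimensional cubic Schr\"odinger equations from thick sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the 1D cubic Schr\"odinger equation on $\R$, focusing or defocusing, with a real-valued bounded potential, is globally exactly controllable in $L^2(\R)$ from a measurable set if and only if the set is thick. The control time can then be arbitrarily short, whatever the size of the data. This is the large-data nonlinear counterpart of the linear theorem of Su--Sun--Yuan \cite{SSY}, with no further assumption on the set or on the potential. The proof sends a large high-frequency wave across the solution in order to translate it onto the control region. This wave is created, stabilized and removed by controlling ordinary differential equations in the space variable, so the control region may have empty interior.
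\end{abstract}
\maketitle

\section{Introduction}

\subsection{Main result}
We study the 1D cubic Schr\"odinger equation with an internal control,
\begin{equation}\label{equ:NLS}
i\pt u-\px^2u+V(x)u+\sigma|u|^2u=\one f,\quad u_{|t=0}=u_0\in L^2(\R),
\end{equation}
where $\sigma\in\{-1,1\}$, the potential $V\in L^\infty(\R)$ is real-valued and $\Omega\subset\R$ is measurable. The question is to find the sets $\Omega$ and the times $T$ for which any initial state can be steered to any final state by a control $f\in L^2((0,T)\times\R)$.

For the linear equation, Su--Sun--Yuan \cite{SSY} showed that every time $T>0$ works as soon as $\Omega$ is thick in the following sense.

\begin{definition}
Given $L>0$ and $\zeta\in(0,1)$, a measurable set $\Omega\subset\R$ is \emph{$(L,\zeta)$-thick} if $|\Omega\cap I|\ge\zeta L$ for all intervals $I$ of length $L$. It is \emph{thick} if this holds for some $L$ and $\zeta$.
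\end{definition}

A fixed point argument carries the linear result over to small solutions of \eqref{equ:NLS}. For large data it breaks down, since linear controls acting in a short time produce very large intermediate states. Our main result is that the conclusion nevertheless holds for all data.

\begin{theorem}\label{thm:main}
Let $\sigma\in\{-1,1\}$, let $V\in L^\infty(\R)$ be real-valued and let $\Omega\subset\R$ be measurable. The following are equivalent.
\begin{enumerate}
\item The set $\Omega$ is thick.
\item For every $T>0$ and all $u_0,u_1\in L^2(\R)$, there exists $f\in L^2((0,T)\times\R)$ such that the solution of \eqref{equ:NLS} satisfies $u(T)=u_1$.
\item There exist $T,\delta>0$ such that every $u_0$ with $\|u_0\|_{L^2}\le\delta$ can be steered to $0$ in time $T$ by some $f\in L^2((0,T)\times\R)$.
\end{enumerate}
\end{theorem}

\begin{remark}
To our knowledge, (ii) was not known for general thick sets even when $V=0$ and $T$ is large depending on the data. The set $\Omega$ may be nowhere dense and need not be periodic. No continuity of $V$ is assumed, and integrability of the equation plays no role.
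\end{remark}

\begin{remark}
The proof gives no useful bound on the size of the control. It is also restricted to dimension one. We do not settle whether thickness suffices on $\R^d$ for $d\ge2$, even for the free linear equation.
\end{remark}

\subsection{Previous results}
For the free equation on $\R$, thickness is equivalent to controllability in some time, by Huang--Wang--Wang \cite{HWW} and Martin--Pravda-Starov \cite{MP}. Arbitrary times and bounded potentials were reached in \cite{SSY}. In higher dimensions thickness is still necessary, and we refer to \cite{GK,LBM} for sufficient conditions.

For the cubic equation on a bounded interval, Rosier--Zhang \cite{RZ} proved local controllability. The classical route to large data, due to Dehman--G\'erard--Lebeau \cite{DGL} and carried out in $L^2$ on an interval by Laurent \cite{La1}, is to damp the solution until it is small. It yields a control time which depends on the size of the data; see the discussion in \cite[Section 6.2.2]{La2}. Lipschitz and logarithmic nonlinearities are treated in \cite{ZL}, and a semiclassical small-time result is proved in \cite{CXZ}. For bilinear controls, which act on the whole domain, small-time results can be found in \cite{BP,Ne}.

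The closest work is the recent paper of Niu--Xiang \cite{NX}, who prove small-time global controllability of the cubic equation on a torus with a localized internal control. They use a high-frequency version of Coron's return method \cite{Co}, WKB expansions, and a reference trajectory combining phase-induced transport with localized damping. Our proof follows the same general principle, and we do not claim it as new. What we add is a way to carry it out on a non-compact domain, with a merely measurable control region and potential, together with the necessity of thickness.

\subsection{Comments on the proof}
A strong control acting for a very short time erases the part of the solution which lies in $\Omega$. By thickness, some translate of any function has at least a fraction $\zeta$ of its mass in $\Omega$. It is therefore enough to translate the solution in a short time.

The nonlinearity provides the translation. A wave of frequency $\lambda\gg1$ travels at speed $2\lambda$. If its intensity at the origin is $\lambda K(t)$, then its intensity at $x$ is about
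\[
\lambda K\Big(t+\frac{x}{2\lambda}\Big)\approx\lambda K(t)+\frac12\dot K(t)x .
\]
The rest of the solution feels it as the potential $2\sigma\lambda K+\sigma\dot Kx$. The first term only changes the phase. The second is a uniform force, which displaces the solution by the distance $2\int K\dd t$. Conjugating the flow by a phase to obtain a translation is a familiar device in bilinear control \cite{BP}. There are three obstacles to making this rigorous.

First, the wave cannot be switched on by cutoff functions, because $\Omega$ may contain no interval. We instead separate the time frequencies and view the equation as a controlled ODE in $x$. Only two moments of the control matter for such an ODE, and they can be prescribed on any set of positive density.

Second, the solution has only two derivatives in $x$, so a classical WKB expansion is not available. We expand in functions which are smooth in $t$ only. A Fredholm argument shows that the control can bring any state exactly into a class where this regularity holds.

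Third, the linearized equation has coefficients of size $\lambda$, so the standard estimates allow errors to grow like $e^{C\lambda t}$. We show that only time frequencies close to $\lambda^2$ can be amplified, and that these are observable from $\Omega$ with a uniform constant. This step adapts the ODE proof of the resolvent estimate in \cite[Section 4]{SSY}.

Section~\ref{S:nota} fixes the notation, and Section~\ref{S:helm} solves the ODE control problems. The approximate solution is built in Section~\ref{S:app} and corrected to an exact one in Section~\ref{S:lin}. Theorem~\ref{thm:main} is proved in Section~\ref{S:main}. Appendix~\ref{App} contains the proof of a regularity lemma.

\section{Notation and conventions}\label{S:nota}

Except in \S\ref{SS:nec}, the set $\Omega$ is $(L,\zeta)$-thick. We put
\[
\cL=i\pt-\px^2+V,\qquad \cN(u)=\cL u+\sigma|u|^2u .
\]
We write $\|\cdot\|$ for the $L^2$ norm in all the variables of a function, and $\|\cdot\|_\Omega$ when $x$ is restricted to $\Omega$. Function spaces are regarded as real vector spaces.

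An interval $I$ is \emph{good} if $|\Omega\cap I|\ge\zeta|I|$. If $L/\ell$ is an integer, then every interval of length $L$ contains a good interval of length $\ell$. All small lengths $\ell$ below are chosen of this form.

On a bounded time interval, let $\cX=C_tL^2_x\cap L^6_{t,x}$. We recall the standard $L^2$ theory \cite{Ca,Ts}, which rests on the mass identity and the estimates
\begin{equation}\label{est:Str}
\|u\|_{\cX}\le C\big(\|u(0)\|+\|(i\pt-\px^2)u\|_{L^1_tL^2_x}\big),\qquad
\|v_1v_2v_3\|\le\prod_{j}\|v_j\|_{L^6_{t,x}} .
\end{equation}
If $W(t,x)$ is real and bounded and $F\in L^1_tL^2_x$, the equation
\begin{equation}\label{equ:W}
i\pt u-\px^2u+Wu+\sigma|u|^2u=F,\qquad u(0)=u_0,
\end{equation}
has a unique solution in $\cX$, forward and backward in time, and it depends smoothly on $(u_0,F)$. The mass is conserved if $F=0$. For $0<\tau\le1$,
\begin{equation}\label{est:short}
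\Big\|u(\tau)-e^{-i\tau\px^2}u_0+i\int_0^\tau e^{-i(\tau-s)\px^2}F(s)\dd s\Big\|\le C\tau^{1/2},
\end{equation}
where $C$ depends only on upper bounds for $\|u_0\|$, $\|F\|_{L^1_tL^2_x}$ and $\|W\|_\infty$.

We use linear controllability in the following form, which is \cite[Theorem 1.2, Corollary 1.4 and Remark 1.5]{SSY} combined with the Hilbert uniqueness method.

\begin{theorem}[\cite{SSY}]\label{thm:SSY}
For every $\tau>0$ there is a bounded linear map $\Gamma_\tau:L^2(\R)\to L^2((0,\tau)\times\R)$ such that the solution of $\cL z=\one\Gamma_\tau\psi$, $z(0)=0$, satisfies $z(\tau)=\psi$.
\end{theorem}

A \emph{family} is a function on $[0,\tau]\times\R$ which may depend on a large parameter $\lambda$. We set $h=\lambda^{-1/2}$ and $\e=e^{i\lambda x}$, and define the following classes of families.
\begin{itemize}
\item $a\in\cB$ if $\sup_\lambda\|\pt^ja\|_\infty<\infty$ for every $j\ge0$.
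\item $a\in\cD$ if $\langle x\rangle^ma\in\cB$ for every $m\ge0$.
\item $a\in\cB^s$ (resp.\ $\cD^s$) if $a,\px a,\dots,\px^sa$ belong to $\cB$ (resp.\ $\cD$).
\end{itemize}
Given a compact interval $J\subset(0,\tau)$, a subscript $J$ indicates that the family vanishes for $t\notin J$. Note that $V$ and $\e$ belong to $\cB$. The next lemma is proved in Appendix~\ref{App}.

\begin{lemma}\label{le:reg}
Let $0<t_0<\tau$.
\begin{enumerate}
\item Let $W\in\cB$ be real and let $u$ solve \eqref{equ:W} with $F=0$. If the restriction of $u$ to $[0,t_0]$ is in $\cD^2$, then $u\in\cD^2$.
\item Let $b_1,b_2\in\cB$, and let $F\in\cD$ vanish for $t\le t_0$. Then the solution of $\cL u+b_1u+b_2\bar u=F$, $u(0)=0$, is in $\cD^2$ and vanishes for $t\le t_0$.
\end{enumerate}
\end{lemma}

\section{Control of Helmholtz equations}\label{S:helm}

In this section, time is only a parameter, and we study the operators
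\[
\Lambda_k=\lambda^{-1}(-\px^2-k\lambda^2),\qquad k\in\mathbb Z .
\]

\subsection{Linear problems}
We begin with a form of \cite[Lemma 4.2]{SSY}.

\begin{lemma}\label{le:Gram}
If $I$ is a good interval of length $\ell$ and $\nu\ell\ge1$, then
\[
\int_{\Omega\cap I}|c_+e^{i\nu x}+c_-e^{-i\nu x}|^2\dd x\ge c(\zeta)\,\ell\,(|c_+|^2+|c_-|^2),\quad\text{for all }c_\pm\in\C,
\]
where $c(\zeta)>0$.
\end{lemma}

\begin{proof}
For a suitable $x_0$, the least eigenvalue of this quadratic form is
\[
|\Omega\cap I|-\Big|\int_{\Omega\cap I}e^{2i\nu x}\dd x\Big|=2\int_{\Omega\cap I}\sin^2(\nu(x-x_0))\dd x .
\]
Since $\nu\ell\ge1$, the subset of $I$ where $|\sin(\nu(x-x_0))|\le\delta$ has measure at most $C\delta\ell$. It suffices to take $C\delta=\zeta/2$.
\end{proof}

For $k\ge1$ and $\nu=\sqrt k\lambda$, we attach to a function $\phi$ the amplitudes $a_\pm=\frac12e^{\mp i\nu x}\big(\phi\pm(i\nu)^{-1}\px\phi\big)$. They satisfy
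\begin{equation}\label{equ:apm}
\phi=a_+e^{i\nu x}+a_-e^{-i\nu x},\qquad \px a_\pm=\pm\frac{i}{2\sqrt k}\,e^{\mp i\nu x}\Lambda_k\phi .
\end{equation}

\begin{lemma}\label{le:T}
Let $k\ge1$ and let $I=[x_0,x_0+\ell]$ be good, with $\lambda\ell\ge1$. For $z\in\C^2$ and $G\in L^1(I)$ there exist $\phi=\cT(z,G)$ and $g$, both linear in $(z,G)$, such that
\[
\Lambda_k\phi=G+\one g,\quad(\phi,\lambda^{-1}\px\phi)(x_0)=z,\quad(\phi,\px\phi)(x_0+\ell)=0,
\]
and
\[
\|\phi\|_\infty+\lambda^{-1}\|\px\phi\|_\infty+\ell\|g\|_\infty\le C_0\big(|z|+\|G\|_{L^1(I)}\big),\qquad C_0=C_0(\zeta,k).
\]
\end{lemma}

\begin{proof}
By \eqref{equ:apm}, the conditions at $x_0+\ell$ amount to prescribing the two moments $\int_{\Omega\cap I}ge^{\mp i\nu x}\dd x$, with values of size at most $C(|z|+\|G\|_{L^1})$. We look for $g=c_+e^{i\nu x}+c_-e^{-i\nu x}$. By Lemma~\ref{le:Gram}, the resulting $2\times2$ system has an inverse of norm at most $C/\ell$. This bounds $g$, and \eqref{equ:apm} then bounds $\phi$ and $\px\phi$.
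\end{proof}

Repeating this control in every cell gives a solution operator on $\R$ with bounded range of influence.

\begin{lemma}\label{le:solve}
Let $k\ge1$, $b_1,b_2\in\cB$ and $G\in\cB_J$. For large $\lambda$ there exist $\phi,g\in\cB_J$ such that
\[
\Lambda_k\phi+b_1\phi+b_2\bar\phi=G+\one g
\]
and, for every $n\ge0$,
\begin{equation}\label{est:local}
\big(|\pt^n\phi|+\lambda^{-1}|\pt^n\px\phi|+|\pt^ng|\big)(t,x)\le C_n\sum_{j\le n}\int_{|y-x|\le2L}|\pt^jG(t,y)|\dd y .
\end{equation}
The constants $C_n$ and the threshold on $\lambda$ do not depend on $G$. In particular, $G\in\cD_J$ implies $\phi,\lambda^{-1}\px\phi,g\in\cD_J$.
\end{lemma}

\begin{proof}
Fix $\ell$ with $C_0\ell(\|b_1\|_\infty+\|b_2\|_\infty)\le\frac12$. For $p\in\mathbb Z$, choose a good interval $I_p=[y_p-\ell,y_p]\subset[pL,(p+1)L]$. On $[y_{p-1},y_p-\ell]$ we take $g=0$ and solve the equation with zero Cauchy data at $y_{p-1}$. Let $z$ be the resulting value of $(\phi,\lambda^{-1}\px\phi)$ at $y_p-\ell$. On $I_p$ we solve
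\[
\phi=\cT(z,G-b_1\phi-b_2\bar\phi)
\]
by contraction in $L^\infty(I_p)$. The Cauchy data vanish at each $y_p$, so the pieces form a $C^1$ function of $x$. The case $n=0$ of \eqref{est:local} follows from \eqref{equ:apm}, Gr\"onwall's inequality and Lemma~\ref{le:T}. The other cases follow by differentiating in $t$, since $\cT$ does not depend on $t$.
\end{proof}

For $k=2$, sources oscillating like $1$ or $\e^2$ are not resonant. They need no control and produce a smaller response.

\begin{lemma}\label{le:nonres}
Let $b\in C^\infty([0,\tau])$, $g\in\cD^2_J$ and $G\in\cD^1_J+\e^2\cD^1_J$. There exists $q$ with $q,\lambda^{-1}\px q\in\cD_J$ such that
\[
q-\tfrac12\e^2g\in\lambda^{-1}\cD_J,\qquad \Lambda_2q+b(t)q-\lambda\e^2g-G\in\lambda^{-1}\cD_J .
\]
\end{lemma}

\begin{proof}
Let $\chi\in C_c^\infty((-\frac12,\frac12))$ equal $1$ near $0$, and let $D=-i\px$. For $m\in\{0,2\}$ the function $\mu_m(\xi)=\chi(\xi)/((m+\xi)^2-2)$ is smooth, and
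\[
\Lambda_2\big(\e^m\mu_m(D/\lambda)v\big)=\lambda\e^m\chi(D/\lambda)v .
\]
These multipliers are convolutions with rescaled Schwartz functions, so they preserve $\cD$, $\cD^1$ and $\cD^2$. By Taylor's formula, $1-\chi(D/\lambda)$ maps $\cD^s$ into $\lambda^{-s}\cD$ for $s=1,2$, and $\mu_2(D/\lambda)-\frac12$ maps $\cD^1$ into $\lambda^{-1}\cD$. Put $q^\circ=\e^2\mu_2(D/\lambda)g$ and write $G-bq^\circ=g_0+\e^2g_2$ with $g_0,g_2\in\cD^1_J$. Then
\[
q=q^\circ+\lambda^{-1}\big(\mu_0(D/\lambda)g_0+\e^2\mu_2(D/\lambda)g_2\big)
\]
has the required properties.
\end{proof}

\subsection{A nonlinear problem}
The last lemma of this section will create and absorb the large wave.

\begin{lemma}\label{le:wall}
Let $K\in C^\infty([0,\tau])$, $M_0>0$ and $n\ge1$. There exists $\ell>0$ with the following property. Let $I$ be a good interval of length $\ell$, possibly depending on $\lambda$, and let $z=z(t)\in(\cB_J)^2$ satisfy $|z|\le M_0$. For large $\lambda$ there exist $\psi$ and $g$ on $[0,\tau]\times I$, with $\psi,\lambda^{-1}\px\psi,g\in\cB_J$, such that $(\psi,\lambda^{-1}\px\psi)$ equals $z$ at a chosen endpoint of $I$ and $0$ at the other, and
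\[
\Lambda_1\psi+\sigma(|\psi|^2-K)\psi+\lambda^{-1}(i\pt+V)\psi-\one g\in\lambda^{-n}\cB_J .
\]
\end{lemma}

\begin{proof}
By reflection we may prescribe $z$ at the left endpoint. Let $\rho=C_0M_0+1$. For $\ell$ small, each fixed $t$ and $\|\eta\|_\infty\le1$, the map
\[
\psi\mapsto\cT\big(z,\sigma(K-|\psi|^2)\psi+\eta\big)
\]
is a $\frac12$-contraction of the ball of radius $\rho$ in $L^\infty(I)$. Set $\psi_0=0$, and let $\psi_{j+1}$ be the fixed point for $\eta=\eta_j:=-\lambda^{-1}(i\pt+V)\psi_j$. The implicit function theorem and differentiation in $t$ show by induction that $\psi_j\in\cB_J$. In particular $\|\eta_j\|_\infty\le1$ for large $\lambda$.

For $j\ge1$, the difference $\delta=\psi_{j+1}-\psi_j$ solves
\[
\delta=\cT(0,b_1\delta+b_2\bar\delta+\eta_j-\eta_{j-1})
\]
with $b_1,b_2\in\cB$, and the linear part on the right is again a $\frac12$-contraction. By induction, $\psi_{j+1}-\psi_j\in\lambda^{-j}\cB_J$. We take $\psi=\psi_n$ with its control $g$, whose bounds follow from Lemma~\ref{le:T}. The error is $\lambda^{-1}(i\pt+V)(\psi_n-\psi_{n-1})\in\lambda^{-n}\cB_J$.
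\end{proof}

\section{Approximate solutions}\label{S:app}

\subsection{Prepared states}
Since $V$ is rough, smooth data need not give solutions which are smooth in time. We obtain suitable data by switching the potential on gradually. Fix a smooth real function $\chi_0(t)$ equal to $0$ for $t\le-\frac12$ and to $1$ for $t\ge0$. Let $\Phi$ be the flow map of \eqref{equ:W} from time $-1$ to time $0$, with $W=\chi_0(t)V$ and $F=0$. It is a diffeomorphism of $L^2(\R)$. The set of \emph{prepared states} is
\[
\cP=\Phi(\mathscr S(\R)).
\]
The cubic equation without potential preserves the Schwartz class. Hence, by Lemma~\ref{le:reg}, if $u_0\in\cP$ then the solution of $\cN(u)=0$, $u(0)=u_0$, is in $\cD^2$ on every interval $[0,\tau]$.

\subsection{Translation by a large wave}

\begin{definition}\label{def:adm}
A family $U$ of elements of $\cX$ is \emph{admissible} if
\[
U=P+Z,\qquad P=\lambda^{1/2}e^{i\lambda^2t}(a_+\e+a_-\bar\e),
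\]
where $a_\pm$ vanish for $t$ outside a fixed compact interval $J\subset(0,\tau)$, and each $b\in\{a_+,a_-,Z\}$ satisfies
\begin{equation}\label{est:adm}
\sup_\lambda\big(\|b\|_\infty+\|\px b\|_\infty+\lambda^{-1}\|\pt b\|_\infty\big)<\infty .
\end{equation}
\end{definition}

\begin{proposition}\label{pro:app}
Let $u_0\in\cP$ and $d,\varepsilon,\tau_0>0$. There exist $\tau\in(0,\tau_0)$, an admissible family $U$, controls $f\in L^2((0,\tau)\times\R)$ and constants $c_\lambda$ of modulus one such that, for large $\lambda$,
\[
U(0)=u_0,\qquad\|\cN(U)-\one f\|\le\lambda^{-3},\qquad\|U(\tau)-c_\lambda u_0(\cdot+\sigma d)\|\le\varepsilon .
\]
\end{proposition}

\begin{proof}
By \eqref{est:short}, we can fix $\tau<\tau_0$ so that every solution of \eqref{equ:W} with datum $u_0$, $F=0$ and $\|W\|_\infty\le\|V\|_\infty$ stays within $\varepsilon/3$ of $u_0$ at time $\tau$. Fix a compact interval $J\subset(0,\tau)$ and a real $\kappa\in C^\infty(\R)$ supported in $J$ such that
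\[
K=\kappa^2\quad\text{satisfies}\quad2\int_0^\tau K\dd t=d .
\]

\textbf{Step 1.} Equations for the amplitudes. Let $\Theta(t)=\sigma\lambda\int_0^tK$ and $\theta_k=k\lambda^2t+(2-k)\Theta$. For a finite sum $U=\sum_kA_ke^{i\theta_k}$ we have $\cN(U)=\sum_k\cN_ke^{i\theta_k}$, where
\[
\cN_k=\big(\cL-k\lambda^2+(k-2)\sigma\lambda K\big)A_k+\sigma\sum_{k_1-k_2+k_3=k}A_{k_1}\bar A_{k_2}A_{k_3}.
\]
We take
\[
A_0=w,\qquad A_1=h^{-1}\kappa\e+h\phi,\qquad A_k=h^2q_k\quad(k\ne0,1),
\]
with finitely many nonzero $q_k$ and
\begin{equation}\label{equ:classes}
w\in\cD^2,\qquad\phi,\ \lambda^{-1}\px\phi,\ \Lambda_1\phi\in\cB_J,\qquad q_k,\ \lambda^{-1}\px q_k\in\cD_J .
\end{equation}
By \eqref{equ:apm}, such a $\phi$ lies in $\e\cB^1_J+\bar\e\cB^1_J$, so that
\begin{equation}\label{equ:prod}
\e\phi\bar w\in\cD^1_J+\e^2\cD^1_J .
\end{equation}
Set $\cR_1=h\cN_1$, $\cR_k=h^2\cN_k$ for $k<0$, and $\cR_k=\cN_k$ otherwise. Expanding the cubic terms gives
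\begin{equation}\label{equ:R}
\begin{aligned}
\cR_0&=\cL w+\sigma|w|^2w+4\sigma\kappa\Re(\bar\e\phi)w+\sigma K\e^2\bar q_2+h\cQ_0,\\
\cR_1&=\Lambda_1\phi+\sigma K(\phi+\e^2\bar\phi)+(i\dot\kappa+\kappa V+2\sigma\kappa|w|^2)\e+h\cQ_1,\\
\cR_2&=\Lambda_2q_2+2\sigma Kq_2+\sigma\lambda K\e^2\bar w+2\sigma\kappa\e\phi\bar w+h\cQ_2,\\
\cR_k&=\Lambda_kq_k+k\sigma Kq_k+\sigma K\e^2\bar q_{2-k}+h\cQ_k,&&k\ge3,\\
\cR_k&=\lambda^{-1}\Lambda_kq_k+h\cQ_k,&&k<0 .
\end{aligned}
\end{equation}
Each $\cQ_k$ is a polynomial, with coefficients in $\cB$, in $w,\phi,q_j$, their conjugates and their first time derivatives. It contains no derivative in $x$. For $k\ne1$, each of its monomials has a factor in $\cD$, because $|A_1|^2A_1$ contributes only to $\cN_1$. Each monomial also has a factor vanishing for $t\notin J$, because $|A_0|^2A_0$ has been written out in $\cR_0$.

We say that the amplitudes have \emph{order $j$} if
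\[
\cR_k=h^jr_k+\one g_k\quad\text{for all }k,
\]
where $r_1,g_1\in\cB_J$, where $r_k,g_k\in\cD_J$ for $k\ne0,1$, where $g_k=0$ for $k\le0$, and where $r_0\in\cD$ vanishes for $t\le\min J$.

We will use the following identity, valid for real $\alpha,\beta\in\cB^2_J$ and $\phi=\e(\alpha+i\beta)$:
\begin{equation}\label{equ:transport}
\Lambda_1\phi+\sigma K(\phi+\e^2\bar\phi)=\e\big(-2i\px\alpha+2\px\beta+2\sigma K\alpha\big)-\lambda^{-1}\e\,\px^2(\alpha+i\beta).
\end{equation}

\textbf{Step 2.} Amplitudes of order $1$. Let $R>2L$ be a parameter to be fixed. Let $\Psi(x)=x\chi(x/R)$, where $\chi\in C_c^\infty(\R;[0,1])$ equals $1$ on $[-1,1]$. Choose a real $V_R\in C_c^\infty(\R)$ with $\|V_R\|_\infty\le\|V\|_\infty$ and $\|V-V_R\|_{L^1(-R,R)}\le1/R$. Lemma~\ref{le:solve} provides $\tilde\phi$ and $g_1$ such that
\[
\Lambda_1\tilde\phi+\sigma K\big(\tilde\phi+\e^2\overline{\tilde\phi}\,\big)=-\big(i\dot\kappa(1-\Psi')+\kappa(V-V_R)\big)\e+\one g_1 .
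\]
Set $\widetilde W=4\sigma\kappa\Re(\bar\e\tilde\phi)$. By \eqref{est:local}, with $C$ independent of $R$ and $\lambda$,
\begin{equation}\label{est:Wtilde}
|\widetilde W|+|\pt\widetilde W|\le C\ \text{ everywhere},\qquad|\widetilde W|\le C/R\ \text{ for }|x|\le R-2L .
\end{equation}
Let $w$ solve
\begin{equation}\label{equ:w}
\cN(w)+\big(\sigma\dot K\Psi-\tfrac12K^2+\widetilde W\big)w=0,\qquad w(0)=u_0 .
\end{equation}
The added potential vanishes for $t\le\min J$ and $u_0\in\cP$, so $w\in\cD^2$ by Lemma~\ref{le:reg}. Next define $\phi=\tilde\phi+\e(\alpha+i\beta)$, where
\[
\alpha=\tfrac12\dot\kappa\Psi,\qquad\beta=-\int_0^x\big(\sigma K\alpha+\tfrac12\kappa V_R+\sigma\kappa|w|^2\big)\dd y .
\]
For fixed $R$ we have $\alpha,\beta\in\cB^2_J$, and \eqref{equ:transport} gives $\cR_1-\one g_1\in h\cB_J$. Moreover
\[
4\sigma\kappa\Re(\bar\e\phi)=\sigma\dot K\Psi+\widetilde W .
\]
In view of \eqref{equ:prod}, we can let $q_2$ be given by Lemma~\ref{le:nonres} with $b=2\sigma K$, $g=-\sigma K\bar w$ and $G=-2\sigma\kappa\e\phi\bar w$. All other $q_k$ are zero. Then $\cR_2\in h\cD_J$ and
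\[
\sigma K\e^2\bar q_2+\tfrac12K^2w\in\lambda^{-1}\cD_J .
\]
Together with \eqref{equ:w}, this gives $\cR_0\in h\cD_J$. The remaining $\cR_k$ reduce to $h\cQ_k$. Thus the amplitudes have order $1$.

\textbf{Step 3.} Motion of $w$. Let $s(t)=2\sigma\int_0^tK$ and $\gamma(t)=\frac12\int_0^tK^2$. A direct computation shows that
\[
w_\infty(t,x)=e^{i\sigma K(t)x+i\gamma(t)}\,v(t,x+s(t))
\]
solves
\begin{equation}\label{equ:winfty}
\cN(w_\infty)+\big(\sigma\dot Kx-\tfrac12K^2\big)w_\infty=0,\qquad w_\infty(0)=u_0,
\end{equation}
if and only if $v$ solves \eqref{equ:W} with datum $u_0$, $F=0$ and $W=V(x-s(t))$. So \eqref{equ:winfty} has a unique solution in $\cX$. By the choice of $\tau$ and $K$,
\[
\|w_\infty(\tau)-e^{i\gamma(\tau)}u_0(\cdot+\sigma d)\|\le\varepsilon/3 .
\]

We claim that $w(\tau)\to w_\infty(\tau)$ in $L^2$ as $R\to\infty$, uniformly in $\lambda$. The mass of $w$ is conserved. By \eqref{equ:w}, the energy
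\[
\mathcal E=\int\Big(|\px w|^2+(V+\widetilde W)|w|^2+\frac\sigma2|w|^4\Big)\dd x
\]
satisfies
\[
|\dot{\mathcal E}|=\Big|\int\pt\widetilde W|w|^2-\sigma\dot K\int\Psi\,\pt|w|^2\Big|\le C(1+\|\px w\|),
\]
where we used \eqref{est:Wtilde}, the continuity equation and the uniform bound on $\Psi'$. The Gagliardo--Nirenberg and Gr\"onwall inequalities then bound $\|w(t)\|_{H^1}$ uniformly in $R$ and $\lambda$. Since $\frac{\mathrm d}{\mathrm dt}\|xw\|\le2\|\px w\|$, the norm $\|xw(t)\|$ is bounded too. As $|\Psi|\le|x|$, the equation bounds $\pt w$ in $H^{-1}$. Hence the functions $w$ form a precompact subset of $C([0,\tau];L^2)$. By \eqref{est:Wtilde}, any limit as $R\to\infty$ solves \eqref{equ:winfty}, and it belongs to $\cX$. This proves the claim. We now fix $R$ so that $\|w(\tau)-w_\infty(\tau)\|\le\varepsilon/3$ for all large $\lambda$.

\textbf{Step 4.} Improvement of the order. Suppose that $(w,\phi,q_k)$ has order $j\ge1$. We look for corrections $h^j(w^*,\phi^*,q_k^*)$ with $(w^*,\phi^*,q_k^*)$ as in \eqref{equ:classes}.

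For $k<0$, set $q_k^*=-(|k|-\lambda^{-2}\px^2)^{-1}r_k$. The explicit exponential kernel of this inverse shows that $q_k^*,\lambda^{-1}\px q_k^*\in\cD_J$. Next, Lemma~\ref{le:solve} solves the following equations, up to terms of the form $\one g$:
\[
\begin{aligned}
\Lambda_kq_k^*+k\sigma Kq_k^*&=-r_k-\sigma K\e^2\overline{q^*_{2-k}},\qquad k\ge3,\\
\Lambda_2q^\circ+2\sigma Kq^\circ&=-r_2,\\
\Lambda_1\phi^\circ+\sigma K(\phi^\circ+\e^2\overline{\phi^\circ})&=-r_1 .
\end{aligned}
\]
By Lemma~\ref{le:reg}, there is $w^*\in\cD^2$, vanishing for $t\le\min J$, such that
\begin{multline}\label{equ:wstar}
\cL w^*+\sigma(2|w|^2w^*+w^2\overline{w^*})+\big(4\sigma\kappa\Re(\bar\e\phi)-\tfrac12K^2\big)w^*\\
=-r_0-4\sigma\kappa\Re(\bar\e\phi^\circ)w-\sigma K\e^2\overline{q^\circ}.
\end{multline}
Finally, set
\[
\phi^*=\phi^\circ-2i\sigma\kappa\e\int_0^x\Re(\bar ww^*)\dd y,\qquad q_2^*=q^\circ+q,
\]
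where $q$ is given by Lemma~\ref{le:nonres} with $b=2\sigma K$, $g=-\sigma K\overline{w^*}$ and $G=-2\sigma\kappa\e(\phi\overline{w^*}+\phi^*\bar w)$.

Consider the linearization of the explicit terms in \eqref{equ:R}, applied to $(w^*,\phi^*,q_k^*)$. We check that it equals $-r_k$, up to controls and errors of size $\lambda^{-1}$ in the class of $r_k$. For $k<0$ and $k\ge3$ this is the definition of $q_k^*$. For $k=1$ it follows from \eqref{equ:transport}, and for $k=2$ from Lemma~\ref{le:nonres}. For $k=0$ it follows from \eqref{equ:wstar}, because
\[
\Re(\bar\e\phi^*)=\Re(\bar\e\phi^\circ),\qquad\sigma K\e^2\bar q+\tfrac12K^2w^*\in\lambda^{-1}\cD_J .
\]
The nonlinear explicit terms in \eqref{equ:R} have coefficients in $\cB$, so the terms of higher degree in the correction have size $h^{2j}$. The terms $h\cQ_k$ change by $O(h^{j+1})$. Hence the corrected amplitudes have order $j+1$.

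We stop at order $9$. The corrections have not changed $w(0)$, and they have changed $w(\tau)$ by $O(h)$ in $L^2$.

\textbf{Step 5.} Truncation of the wave. The amplitude $A_1$ does not decay in $x$, so we modify it for $|x|\ge\lambda$. The family $\psi=hA_1$ satisfies $\psi,\lambda^{-1}\px\psi,\Lambda_1\psi\in\cB_J$. Let $M_0$ be a bound for $|(\psi,\lambda^{-1}\px\psi)|$, and let $\ell$ be given by Lemma~\ref{le:wall} with $n=5$. Choose good intervals of length $\ell$,
\[
I_-\subset[-\lambda-L,-\lambda],\qquad I_+\subset[\lambda,\lambda+L].
\]
We keep $\psi$ between them. On $I_\pm$ we replace it by the function of Lemma~\ref{le:wall} having the same Cauchy data at the inner endpoint. Beyond $I_\pm$ we set $\psi=0$. The new $\psi$ is $C^1$ in $x$, and still $\psi,\lambda^{-1}\px\psi,\Lambda_1\psi\in\cB_J$.

Let $U=\sum_kA_ke^{i\theta_k}$, now with $A_1=h^{-1}\psi$. On $\{|x|\ge\lambda\}$, every cubic term containing some $A_k$ with $k\ne1$ is $O(\lambda^{-\infty})$ in $L^2$. So the modification changes $\cN_k$ only by $O(\lambda^{-\infty})$ for $k\ne1$, and on this region
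\[
\cN_1=h^{-3}\big(\Lambda_1\psi+\sigma(|\psi|^2-K)\psi+\lambda^{-1}(i\pt+V)\psi\big)+O(\lambda^{-\infty}).
\]
Let $f$ collect all the controls, with the one in $\cN_1$ set to zero beyond $I_\pm$. The error in $\cN_1$ is $O(h^8)$ pointwise between $I_-$ and $I_+$, a region of length $O(\lambda)$, and it is $O(h^{-3}\lambda^{-5})$ on $I_\pm$. The errors in the other $\cN_k$ are $O(h^7)$ in $L^2$. Altogether,
\[
\|\cN(U)-\one f\|\le Ch^7\le\lambda^{-3}.
\]

Put $P=A_1e^{i\theta_1}$ and $Z=U-P$. The bounds \eqref{est:adm} hold for $a_\pm$ by \eqref{equ:apm} and $|\dot\Theta|\le C\lambda$, and for $Z$ by \eqref{equ:classes}. So $U$ is admissible. At times $0$ and $\tau$ only $A_0$ is present. Hence $U(0)=u_0$, and Step 3 gives the last assertion with $c_\lambda=e^{2i\Theta(\tau)+i\gamma(\tau)}$.
\end{proof}

\section{Linearized estimate}\label{S:lin}

In this section, $U=P+Z$ is an admissible family, and constants may depend on $\tau$, $J$ and the bounds \eqref{est:adm}. The linearized operator
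\[
\cL_Uz=\cL z+\sigma(2|U|^2z+U^2\bar z)
\]
is formally symmetric for the real inner product of $L^2$. Although its coefficients have size $\lambda$, it satisfies the following estimate.

\begin{proposition}\label{pro:lin}
There exists $C>0$ such that, for large $\lambda$ and all $z\in C_c^\infty([0,\tau)\times\R)$,
\begin{equation}\label{est:obs}
\|z\|\le C\big(\|\cL_Uz\|+\lambda^{1/2}\|z\|_\Omega\big).
\end{equation}
\end{proposition}

\begin{proof}
We extend $a_\pm$ and $Z$ as constants in $t$ outside $[0,\tau]$, which preserves \eqref{est:adm}. In the first two steps, $y\in C_c^\infty((0,\tau)\times\R)$, and we write
\[
N(y)^2=\|y\|^2+\lambda\|y\|_\Omega^2+\lambda^{-1}\|\cL_Uy\|^2 .
\]

\textbf{Step 1.} Time frequencies near $\lambda^2$. Let $\chi\in C_c^\infty((-\frac12,\frac12))$ be real and even, with $\chi=1$ on $[-\frac14,\frac14]$. Let $D_t=-i\pt$, $Q=\chi(\lambda^{-2}D_t-1)$ and $Y=Qy$. We claim that
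\begin{equation}\label{est:band}
\lambda^{1/2}\|Y\|\le CN(y).
\end{equation}
By the definition of $\cL_U$,
\[
\px^2y+D_ty=\sigma(2|P|^2y+P^2\bar y)+G,\qquad|G|\le|\cL_Uy|+C\lambda^{1/2}|y| .
\]
The kernel of $Q$ has width $\lambda^{-2}$, while the time derivatives of $|P|^2$ and $e^{-2i\lambda^2t}P^2$ are $O(\lambda^2)$. The commutators of $Q$ with these two functions are therefore uniformly bounded on $L^2_t$. Since $\chi$ is real and even, we also have $Q(e^{2i\lambda^2t}\bar y)=e^{2i\lambda^2t}\overline{Qy}$. It follows that, for each $x$,
\begin{equation}\label{est:ode}
\|(\px^2Y+D_tY)(\cdot,x)\|\le C\lambda\|Y(\cdot,x)\|+m(x),\qquad\|m\|\le C\lambda^{1/2}N(y).
\end{equation}
Let $\widehat Y(\omega,x)$ be the Fourier transform in $t$. It is supported in $\frac12\lambda^2\le\omega\le\frac32\lambda^2$. Put
\[
n(x)^2=\int\big(|\widehat Y|^2+\omega^{-1}|\px\widehat Y|^2\big)\dd\omega .
\]
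Let $I'$ be an interval of length $L$ and let $I=[x_0,x_0+\ell]\subset I'$ be good. Duhamel's formula for $\px^2+\omega$, together with \eqref{est:ode} and Gr\"onwall's inequality, gives
\begin{equation}\label{est:n}
\sup_{I'}n\le C\big(n(x_0)+\lambda^{-1}\|m\|_{L^1(I')}\big).
\end{equation}
Let $Y_0$ solve $\px^2Y_0+D_tY_0=0$ with the same Cauchy data as $Y$ at $x_0$. By Duhamel's formula again,
\[
\|(Y-Y_0)(\cdot,x)\|\le C\ell\,n(x_0)+C\lambda^{-1}\|m\|_{L^1(I')},\quad\text{for }x\in I,
\]
with $C$ independent of $\ell$. On the other hand, Lemma~\ref{le:Gram} with $\nu=\sqrt\omega$ gives
\[
\|Y_0\|_{L^2(\R\times(\Omega\cap I))}\ge c\,\ell^{1/2}n(x_0).
\]
Fixing $\ell$ small, we obtain for large $\lambda$
\[
n(x_0)\le C\big(\|Y\|_{L^2(\R\times(\Omega\cap I))}+\lambda^{-1}\|m\|_{L^1(I')}\big).
\]
We insert this in \eqref{est:n}, square, and sum over a partition of $\R$ into intervals $I'$. This yields $\|Y\|\le C(\|Y\|_\Omega+\lambda^{-1}\|m\|)$. As $Q$ acts only in $t$, we have $\|Y\|_\Omega\le C\|y\|_\Omega$, and \eqref{est:band} follows.

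\textbf{Step 2.} Resonances. We now show that
\begin{equation}\label{est:anom}
\Big|\iint(P^2+2PZ)\bar y^2\Big|\le CN(y)^2 .
\end{equation}
Write the frequencies dual to $(t,x)$ as $(\lambda^2s,\lambda p)$, and let $c_0>0$ be a small absolute constant. By \eqref{est:adm}, mollification replaces $a_\pm$ and $Z$ by functions with spectrum in $\{|s|,|p|\le c_0\}$, with an error $O(\lambda^{-1})$ in $L^\infty$. This changes $P^2+2PZ$ by $O(1)$ in $L^\infty$, so we may assume this spectral localization in the left-hand side of \eqref{est:anom}.

Using sharp Fourier cutoffs, split $y=y_1+y_2+y_3$ according to the regions
\[
\{|s-p^2|>c_0\},\quad\{|s-p^2|\le c_0,\ |s-1|\le\tfrac14\},\quad\{|s-p^2|\le c_0,\ |s-1|>\tfrac14\}.
\]
The symbol of $i\pt-\px^2$ is $\lambda^2(p^2-s)$, so
\[
\|y_1\|\le C\lambda^{-2}\big(\|\cL_Uy\|+\lambda\|y\|\big)\le C\lambda^{-1}N(y).
\]
By Step 1, $\|y_2\|\le\|Y\|\le C\lambda^{-1/2}N(y)$.

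The spectrum of $P^2$ is close to the points $(2,0)$ and $(2,\pm2)$, and that of $PZ$ is close to $(1,\pm1)$. Observe that
\[
\begin{aligned}
p_1^2+p_2^2=2,\quad p_1+p_2\in\{0,\pm2\}\quad&\Longrightarrow\quad p_1^2=p_2^2=1,\\
p_1^2+p_2^2=1,\quad p_1+p_2=\pm1\quad&\Longrightarrow\quad\{p_1^2,p_2^2\}=\{0,1\}.
\end{aligned}
\]
By compactness, if $c_0$ is small enough then
\[
\iint P^2\bar y_3^2=\iint P^2\bar y_2\bar y_3=\iint PZ\bar y_3^2=0 .
\]
The remaining terms are bounded by
\[
C\lambda\big(\|y_2\|^2+\|y_1\|\|y\|\big)+C\lambda^{1/2}\big(\|y_1\|+\|y_2\|\big)\|y\|\le CN(y)^2 .
\]
This proves \eqref{est:anom}.

\textbf{Step 3.} Conclusion. Let $\mu>0$ and $y=e^{\mu t}z$, so that $\cL_Uy=e^{\mu t}\cL_Uz+i\mu y$. Multiply by $\bar y$, integrate over $(0,\tau)\times\R$ and take imaginary parts. Since $y(\tau)=0$,
\[
\mu\|y\|^2+\tfrac12\|y(0)\|^2\le\Big|\iint U^2\bar y^2\Big|+e^{\mu\tau}\|\cL_Uz\|\|y\| .
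\]
Let $\eta\in C_c^\infty((0,\tau))$ equal $1$ on $J$. We apply \eqref{est:anom} to $\eta y$, recalling that $P=0$ for $t\notin J$ and that $Z$ is bounded. The integral on the right is then at most $C_1N(y)^2$, with $C_1$ independent of $\mu$. Moreover
\[
\lambda^{-1}\|\cL_Uy\|^2\le2\lambda^{-1}e^{2\mu\tau}\|\cL_Uz\|^2+2\lambda^{-1}\mu^2\|y\|^2 .
\]
For $\mu=C_1+2$ and $\lambda\ge2C_1\mu^2$, the terms in $\|y\|^2$ are absorbed on the left, and \eqref{est:obs} follows.
\end{proof}

By duality, the control can keep the true solution close to $U$.

\begin{corollary}\label{cor:correct}
Suppose that $\|\cN(U)-\one f\|\le\lambda^{-3}$ for some $f\in L^2((0,\tau)\times\R)$. For large $\lambda$ there is a control in $L^2((0,\tau)\times\R)$ for which the solution $u$ of \eqref{equ:NLS} with $u(0)=U(0)$ satisfies $\|u-U\|_{\cX}\le C\lambda^{-2}$.
\end{corollary}

\begin{proof}
Let $F\in L^2((0,\tau)\times\R)$. By \eqref{est:obs}, the map
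\[
(\cL_Uz,\lambda^{1/2}\one z)\mapsto\Re\iint F\bar z
\]
is a well-defined linear form of norm at most $C\|F\|$ on a subspace of $L^2\times L^2$. The Riesz theorem on the closure of this subspace gives $r_F,g_F\in L^2$, real-linear in $F$, such that
\[
\cL_Ur_F=F+\one g_F,\qquad r_F(0)=0,\qquad\|r_F\|+\lambda^{-1/2}\|g_F\|\le C\|F\|,
\]
the equation holding in the weak sense. Hence $\|(i\pt-\px^2)r_F\|\le C\lambda\|F\|$, and \eqref{est:Str} gives $\|r_F\|_{\cX}\le C\lambda\|F\|$.

Let $E=\cN(U)-\one f$. Then $\cN(U+r_F)=\one(f+g_F)$ provided that
\[
F=-E-\sigma\big(2U|r_F|^2+\bar Ur_F^2+|r_F|^2r_F\big).
\]
We have $\|U\|_\infty\le C\lambda^{1/2}$ and $\cX\subset L^4\cap L^6$. On the ball $\|F\|\le2\lambda^{-3}$, the nonlinear term therefore has norm $O(\lambda^{-7/2})$ and Lipschitz constant $O(\lambda^{-1/2})$. The contraction principle provides $F$, and we take $u=U+r_F$.
\end{proof}

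\section{Proof of Theorem~\ref{thm:main}}\label{S:main}

\subsection{Reduction of the mass}
We first show that prepared states can be reached exactly.

\begin{lemma}\label{le:prep}
For $u_0\in L^2(\R)$ and $\tau,\varepsilon>0$, there is a control such that $u(\tau)\in\cP$ and $\|u(\tau)\|\le\|u_0\|+\varepsilon$.
\end{lemma}

\begin{proof}
For $\psi\in L^2(\R)$, let $\mathcal F(\psi)$ be the value at time $\tau$ of the solution of \eqref{equ:NLS} with $f=\Gamma_\tau\psi$. The map $\mathcal F$ is smooth and $\|\mathcal F(0)\|=\|u_0\|$. Let $u$ be the solution with $f=0$. Then $D\mathcal F(0)\psi=z(\tau)$, where
\[
\cL z=\one\Gamma_\tau\psi-\sigma(2|u|^2z+u^2\bar z),\qquad z(0)=0 .
\]
By \eqref{est:Str}, the map $\psi\mapsto z$ is bounded into $\cX$. By the local smoothing estimate \cite{CS}, it is bounded into $L^2_tH^{1/2}_{\rm loc}$. Since $\pt z$ is bounded in $L^2_tH^{-2}$, the map is compact into $L^2([0,\tau];L^2_{\rm loc})$. Approximating $u^2$ and $|u|^2$ in $L^3_{t,x}$ by bounded functions with compact support, we see that $\psi\mapsto2|u|^2z+u^2\bar z$ is compact into $L^2_{t,x}$. By Theorem~\ref{thm:SSY}, $D\mathcal F(0)$ is thus the identity plus a compact operator.

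Let $\mathcal G=\Phi^{-1}\circ\mathcal F$. The range of $D\mathcal G(0)$ is closed and has finite codimension. By density, it has a finite-dimensional complement $\mathcal Z\subset\mathscr S(\R)$. The map $(\psi,\varphi)\mapsto\mathcal G(\psi)-\varphi$ on $L^2\times\mathcal Z$ is then a submersion at the origin. The image of any neighborhood of the origin contains an open set, hence a Schwartz function. So there are arbitrarily small $\psi$ with $\mathcal G(\psi)\in\mathscr S(\R)$, that is, $\mathcal F(\psi)\in\cP$.
\end{proof}

\begin{proposition}\label{pro:mass}
For $u_0\in L^2(\R)$ and $\tau>0$, there is a control such that
\[
\|u(\tau)\|^2\le(1-\zeta/2)\|u_0\|^2 .
\]
\end{proposition}

\begin{proof}
We may assume $u_0\ne0$. Let $\varepsilon>0$. By Lemma~\ref{le:prep}, we reach in time $\tau/3$ a state $v\in\cP$ with $\|v\|\le\|u_0\|+\varepsilon$. By thickness and Fubini's theorem,
\[
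\frac1L\int_0^L\|(1-\one)v(\cdot+\sigma d)\|^2\dd d\le(1-\zeta)\|v\|^2 .
\]
Choose $d\in(0,L)$ for which the integrand is at most $(1-\zeta)\|v\|^2$. By Proposition~\ref{pro:app} and Corollary~\ref{cor:correct}, with $\lambda$ large, we can steer $v$ in time less than $\tau/3$ to a state $v_1$ such that
\[
\|(1-\one)v_1\|\le(1-\zeta)^{1/2}\|v\|+2\varepsilon .
\]
We then apply the control $f=-i\delta^{-1}v_1$ during a time $\delta$. By \eqref{est:short}, the resulting state tends to $(1-\one)v_1$ as $\delta\to0$. For the remaining time we take $f=0$, which conserves the mass. It suffices to choose $\varepsilon$, and then $\delta$, small enough.
\end{proof}

\subsection{Sufficiency of thickness}

\begin{proof}[Proof of \emph{(i)} $\Rightarrow$ \emph{(ii)}]
Fix $T>0$. Consider the map sending $(u_0,\psi)$ to the value at time $T/4$ of the solution of \eqref{equ:NLS} with $f=\Gamma_{T/4}\psi$. By Theorem~\ref{thm:SSY}, its derivative in $\psi$ at $(0,0)$ is the identity. The implicit function theorem gives $\delta>0$ such that every state of norm at most $\delta$ can be steered to $0$ in time $T/4$.

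Given any $u_0$, choose $n\ge1$ with $(1-\zeta/2)^n\|u_0\|^2\le\delta^2$, and apply Proposition~\ref{pro:mass} $n$ times with $\tau=T/(4n)$. Thus $u_0$ can be steered to $0$ in time $T/2$. The same holds for $\bar u_1$. Since \eqref{equ:NLS} is invariant under $(u,f)(t)\mapsto(\bar u,\bar f)(T-t)$, the second trajectory yields one going from $0$ at time $T/2$ to $u_1$ at time $T$. Joining the two trajectories proves (ii).
\end{proof}

\subsection{Necessity of thickness}\label{SS:nec}

\begin{proof}[End of the proof of Theorem~\ref{thm:main}]
Clearly (ii) implies (iii). Assume that (iii) holds and that $\Omega$ is not thick. Then there are arbitrarily long intervals meeting $\Omega$ in arbitrarily small measure. We can therefore choose points $x_n$, $n\ge1$, with
\[
|\Omega\cap[x_n-2^n,x_n+2^n]|\le4^{-n},\qquad|x_n-x_m|\ge2^n\quad\text{for }m<n .
\]
Fix $\varphi\in C_c^\infty((-1,1))$ with $\|\varphi\|=1$, and let $\varphi_n$ solve $\cL\varphi_n=0$ with $\varphi_n(0)=\varphi(\cdot-x_n)$. Conservation of mass and energy bounds $\|\varphi_n(t)\|_{H^1}$, and hence $\|(x-x_n)\varphi_n(t)\|$, uniformly in $n$ and $t\in[0,T]$. It follows that
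\[
\|\varphi_n(t)\|_\Omega\le C2^{-n},\qquad|\varphi_n(t,x)|\le C\langle x-x_n\rangle^{-1/2}.
\]
For each $x$, at most one index $n$ satisfies $|x-x_n|<2^{n-1}$. Therefore $\sum_n|\varphi_n|\le C$.

Let $u_0=c\sum_nn^{-1}\varphi(\cdot-x_n)$, with $c>0$ so small that $\|u_0\|\le\delta$, and let $f$ steer $u_0$ to $0$ in time $T$. Testing \eqref{equ:NLS} against $\varphi_n$ gives
\[
\frac cn\le\|f\|\,\|\varphi_n\|_\Omega+\int_0^T\!\!\int_\R|u|^3|\varphi_n|\dd x\dd t .
\]
Since $u\in\cX\subset L^3_{t,x}$, the right-hand side is summable in $n$. This contradiction shows that (iii) implies (i).
\end{proof}

\appendix
\section{Proof of Lemma~\ref{le:reg}}\label{App}

We treat (i) and (ii) together, and all bounds are uniform in $\lambda$. Let $u_j=\pt^ju$.

\textbf{Step 1.} Time derivatives. For $j\ge1$, the function $u_j$ solves a linear Schr\"odinger equation with coefficients in $L^\infty+L^3_{t,x}$. The source consists of $\pt^jF$, of terms $b\,u_i$ or $b\,\bar u_i$ with $b\in\cB$ and $i<j$, and of cubic monomials in $u_0,\dots,u_{j-1}$ and their conjugates. By assumption, $u_j(0)$ is bounded in $L^2$. Using \eqref{est:Str} on finitely many subintervals, we find by induction that every $u_j$ is bounded in $\cX$. The differentiation is justified by applying the same estimate to difference quotients in $t$, which are bounded at $t=0$ because $u$ is regular on $[0,t_0]$.

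The equation now bounds $\px^2u_j$ in $L^2_{t,x}$ for every $j$. Hence each $u_j$ is bounded in $L^\infty_tH^2_x$, and $u\in\cB$. In case (i), the cubic term can thus be written $b\,u$ with $b\in\cB$, and the equation becomes linear with coefficients in $\cB$.

\textbf{Step 2.} Weights. Suppose that, for some $m\ge0$, all the $\langle x\rangle^mu_j$ are bounded in $L^\infty_tL^2_x$. By the equation, so are the $\langle x\rangle^m\px^2u_j$, and by interpolation so are the $\langle x\rangle^m\px u_j$. Hence the commutator $[\px^2,\langle x\rangle^{m+1}]u_j$ is bounded in $L^\infty_tL^2_x$. The $L^2$ estimate for $\langle x\rangle^{m+1}u_j$, applied first with truncated weights, and an induction on $j$ give the same assertion for $m+1$.

Thus $\langle x\rangle^mu_j$ is bounded in $L^\infty_tH^2_x$ for all $m$ and $j$. The Sobolev embedding gives $u\in\cD^1$, and the equation gives $\px^2u\in\cD$. In case (ii), $u$ vanishes for $t\le t_0$ by uniqueness. \qed

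\end{document}
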